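\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\sG}{{\mathscr G}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\so}{\mathfrak{s}}
\newcommand{\ra}{\mathfrak{r}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\Sall}{\lb\sH\rb}
\newcommand{\Stop}{\lb\sH\rb_{top}}
\newcommand{\Gtop}{[\sH]_{top}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\dist}{{\rm dist}}
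\DeclareMathOperator{\gr}{gr}
\def\P{{\mathbb{P}}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Invariance of entropy for sofic groupoids]{Entropy theory for sofic groupoids:\\ a short proof of invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the main results of Bowen's entropy theory for sofic groupoids: topological entropy does not depend on the generating pseudo-metric, measure entropy does not depend on the generating algebra, and the two definitions of measure entropy agree. All three rest on one observation: the functions on which a net of microstates is asymptotically equivariant form a closed invariant algebra. We also deduce the variational principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rudolph and Weiss \cite{RW00} showed that, for free ergodic actions of amenable groups, entropy relative to a factor is preserved by any orbit change that is measurable with respect to the factor. Relative entropy is therefore attached to an extension of equivalence relations, with no preferred group. L. Bowen \cite{Bo14} carried this point of view over to sofic groupoids. The purpose of this paper is to give a simpler proof of his main results. We first recall what they say and how they have been proved.

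Sofic entropy was introduced in \cite{Bo10} and extended by D. Kerr and H. Li \cite{KL11}. A sofic approximation supplies approximate actions on finite sets. Entropy is the exponential growth rate of the number of {\em microstates}, that is, approximately equivariant maps from these sets into the system. To say what ``approximately'' means, and when two microstates count as different, one chooses a pseudo-metric \cite{KL13a} or an algebra of sets \cite{Ke13}. In \cite{Bo14} both definitions are made for a class-bijective extension $\pi:\sG\to\sH$ of groupoids and a random sofic approximation to $\sH$. The results designated there as the main ones are the following.
\begin{enumerate}
\item All dynamically generating continuous pseudo-metrics give the same topological entropy \cite[Theorem 6.7]{Bo14}.
\item All generating algebras give the same measure entropy \cite[Theorem 7.5]{Bo14}.
\item Pseudo-metrics and algebras give the same measure entropy \cite[Theorem 9.5]{Bo14}.
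\end{enumerate}
They are proved below, in the same generality, as Theorems \ref{thm:top}, \ref{thm:part} and \ref{thm:equal}.

The original proofs are three separate arguments. The first builds a metric from a dense sequence of translates of the pseudo-metric. The second selects partitions, finite sets and tolerances subject to thirteen conditions. The third shows that the piecewise continuous partial automorphisms form a dense subsemigroup, and then converts each kind of microstate into the other. For groups, the closest arguments are \cite[\S 2]{KL13b} for (1) and \cite{Ke13} for (2) and (3); see also \cite[Chapter 10]{KL16} and \cite{Ga16}. There too the statements are treated separately, and the proof of (3) in \cite{Ke13} relies on independence of the topological model, which is taken from \cite{KL11,KL13a}.

Here every microstate is a tuple of points, and it is examined through a family of bounded functions: distance functions for a pseudo-metric, indicator functions for an algebra. Along a net of better and better microstates, the functions for which the equivariance error tends to zero form a closed invariant algebra. So do the functions among these on which two such nets asymptotically agree. Hence a generating family is as good as the closed algebra it generates (Proposition \ref{prop:closure}), and (1) follows from the Stone--Weierstrass theorem. To reach all Borel functions, we round the entries of a microstate to a finite set (Proposition \ref{prop:round}). That one proposition gives both (2) and (3), the latter once we note that equivariance is a local property. Tolerances are never carried from one step to the next, and the auxiliary metric and the dense subsemigroup are not needed. Beyond basic measure theory, the proof of (1)--(3) quotes only the Stone--Weierstrass and portmanteau theorems.

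Several ingredients are borrowed. The use of function algebras goes back to \cite{KL11}. The two short computations in Proposition \ref{prop:closure} occur, with explicit errors, in \cite[Lemma 2.3, Proposition 2.4]{KL13b} and in \cite{Ke13,Bo14}, as does the counting estimate of Lemma \ref{lem:sup}. The rounding map is a point-map form of the homomorphism $\theta$ of \cite{Ke13}, where homomorphisms are also represented by tuples; related approximations appear in \cite{Ha14,Au16}. The use of sets with null boundary follows \cite{Bo14}. Our nets play a role similar to that of the ultraproducts in \cite{Ca15}, and a different general scheme for entropy invariants is given in \cite{GP14}. The contribution of this paper is the reduction of all three theorems to the two propositions above, together with the locality argument of \S\ref{sec:local}.

\subsection{Organization}
Notation is fixed in \S\ref{sec:groupoids}, and \S\ref{sec:models} contains the part of the argument common to the three theorems. We prove (1) in \S\ref{sec:top}, (2) in \S\ref{sec:part} and (3) in \S\ref{sec:local}--\ref{sec:pseudo}. As a supplement, \S\ref{sec:var} derives the variational principle. The applications to Bernoulli shifts in \cite{Bo14} are not reproved.

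\section{Groupoids, extensions and sofic approximations}\label{sec:groupoids}

\subsection{Groupoids and extensions}
A {\em discrete measurable groupoid} is a groupoid $\sH$ with a standard Borel structure for which the structure maps are Borel and the source and range maps $\so,\ra:\sH\to\sH^0$ are countable-to-one. A Borel probability measure $\nu$ on $\sH^0$ induces the measure $\nu_\so(B)=\int|B\cap\so^{-1}(u)|\,d\nu(u)$ on $\sH$, and likewise $\nu_\ra$. If these agree then $(\sH,\nu)$ is {\em pmp} and both are denoted by $\nu$. Let $\Sall$ be the collection of Borel sets $f\subset\sH$ on which $\so$ and $\ra$ are injective. It is closed under products and inverses, and it contains the Borel subsets of $\sH^0$.

Throughout, $(\sH,\nu)$ is pmp and $\pi:\sG\to\sH$ is a {\em class-bijective extension}: a surjective morphism that maps $\so^{-1}(z)$ bijectively onto $\so^{-1}(\pi(z))$ for every $z$ in
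$$X:=\sG^0.$$
If $f\in\Sall$ and $\pi(z)\in\so(f)$, then exactly one $g\in\sG$ has $\so(g)=z$ and $\pi(g)\in f$, and we put $f\cdot z=\ra(g)$. Otherwise we put $f\cdot z=*$, where $*$ is an extra point fixed by every $f$. This is an action of the semigroup $\Sall$ on $X\cup\{*\}$, in which $f$ and $f^{-1}$ are mutually inverse partial bijections of $X$. We call $\pi$ {\em pmp} if $(\sG,\mu)$ is a pmp groupoid, $\pi$ is Borel and $\pi_*\mu=\nu$. In that case the partial bijections preserve $\mu$.

\subsection{Sofic approximations}
Let $I_d=\{1,\dots,d\}$ and let $\lb d\rb$ be the set of partial bijections of $I_d$. We view $a\in\lb d\rb$ both as a set of pairs and as a self-map of $I_d\cup\{*\}$ which sends everything outside its domain to $*$. Images of sets under partial bijections are understood to omit $*$.

Let $J$ be a directed set and let $\P=\{\P_j\}_{j\in J}$, where $\P_j$ is a probability measure on the set of maps $\sigma:\Sall\to\lb d_j\rb$, $f\mapsto\sigma_f$, with the product sigma-algebra. Call a set of maps $\sigma$ (with $d$ allowed to vary) {\em typical} if it contains $\P_j$-almost every $\sigma$ for all large $j$. Finite intersections of typical sets are typical.

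\begin{defn}
$\P$ is a {\em sofic approximation} if $d_j\to\infty$ and, for all $f,g\in\Sall$ and $\delta>0$,
\begin{enumerate}
\item the proportion of points fixed by $\sigma_f$ tends to $\nu(f\cap\sH^0)$ in $\P_j$-probability;
\item the set $\{\sigma:|\sigma_{fg}\vartriangle\sigma_f\sigma_g|<\delta d\}$ is typical;
\item $\sigma_f=\sigma_g$ almost surely if $\nu(f\vartriangle g)=0$.
\end{enumerate}
It is {\em asymptotically continuous} if the sets $\{\sigma:|\sigma_f\vartriangle\sigma_g|<(\delta+\nu(f\vartriangle g))d\}$ are typical as well.
\end{defn}

Fix a sofic approximation $\P$, an exponent $p\in[1,\infty]$ and a {\em bias} $\beta$. This means that $\lim_{j\to\beta}$ is the lower limit ($\beta=-$), the upper limit ($\beta=+$), or the limit along an ultrafilter containing the tails of $J$. For a measurable function $u(\sigma)\ge0$ put
$$\gr u=\lim_{j\to\beta}\frac1{d_j}\log\|u\|_{L^p(\P_j)}\in[-\infty,\infty].$$
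We will use without comment that $\gr u\le\kappa+\gr v$ whenever $u\le e^{\kappa d}v$ on a typical set.

\section{Models and separated sets}\label{sec:models}

An {\em observable} is a bounded function $k:X\to\R$, extended by $k(*)=0$. A tuple $x\in X^d$ is a map $I_d\to X$. Tuples and self-maps of $X$ are extended so as to fix $*$, and composition is written by juxtaposition. Thus $kf$ is an observable, while $kfx$ and $kx\sigma_f$ are real functions on $I_d\cup\{*\}$ that vanish at $*$. For such a function put $\|u\|=(d^{-1}\sum_iu(i)^2)^{1/2}$. We write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$. Then
\begin{equation}\label{eq:contract}
\|ua\|\le\|u\|\quad(a\in\lb d\rb),\qquad \|kf\|_\mu\le\|k\|_\mu\quad(f\in\Sall),
\end{equation}
the second inequality being for Borel $k$ and pmp $\pi$.

Let $N_\epsilon(Y,\rho)$ be the largest size of a subset of $Y$ whose distinct points are at $\rho$-distance greater than $\epsilon$. For a finite nonempty set $K$ of observables put
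$$\dist_K(x,y)=\max_{k\in K}\|kx-ky\|,\qquad \dist^\infty_K(x,y)=\max_{k\in K}\max_{i\in I_d}|k(x_i)-k(y_i)|.$$

\begin{defn}[Tests]
A {\em test} is a function $t(\sigma,x)\ge0$, defined for all $d$, all $\sigma:\Sall\to\lb d\rb$ and all $x\in X^d$, that involves only finitely many of the $\sigma_f$. For a finite set $T_0$ of tests let $\Mod(\sigma,T_0,\delta)=\{x:t(\sigma,x)<\delta\ \forall t\in T_0\}$. Given a set $T$ of tests and a set $\cK$ of observables, define
\begin{equation}\label{eq:h}
h(T,\cK)=\sup_{K\subset_f\cK,\ \epsilon>0}\ \ \inf_{T_0\subset_fT,\ \delta>0}\ \gr N_\epsilon\big(\Mod(\cdot,T_0,\delta),\dist_K\big),
\end{equation}
where $\subset_f$ denotes a finite subset.
\end{defn}

Two kinds of test matter. For $S\subset\Sall$ and a Borel probability measure $\lambda$ on $X$, let $E(\cK,S)$ and $M_\lambda(\cK)$ consist, respectively, of the tests
$$\|kfx-kx\sigma_f\|\quad(k\in\cK,\ f\in S),\qquad \Big|\frac1d\sum_ik(x_i)-\int k\,d\lambda\Big|\quad(k\in\cK).$$

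\begin{defn}[Models]
A {\em model} of $T$ is a net of pairs $(\sigma,x)$ such that $\sigma$ is eventually in each typical set and $t(\sigma,x)\to0$ for each $t\in T$. The index of the net is suppressed.
\end{defn}

Along a net, write $u\approx v$ for functions if $\|u-v\|\to0$, and $a\approx b$ for partial bijections if $|a\vartriangle b|/d\to0$. The second relation respects products and inverses, and it implies $ua\approx ub$ for uniformly bounded $u$. In every model $\sigma_{fg}\approx\sigma_f\sigma_g$.

\begin{lem}\label{lem:sup}
Replacing $\dist_K$ by $\dist_K^\infty$ in \eqref{eq:h} does not change $h(T,\cK)$.
\end{lem}

\begin{proof}
Since $\dist_K\le\dist_K^\infty$, it is enough to find, given $K$ and $\epsilon,\kappa>0$, an $\epsilon'>0$ such that $N_\epsilon(Y,\dist_K^\infty)\le e^{\kappa d}N_{\epsilon'}(Y,\dist_K)$ for all $d$ and $Y\subset X^d$. Divide $X$ into $n$ cells on which each $k\in K$ varies by at most $\epsilon$. Choose $r\in(0,1)$ and then $\theta>0$ with $r^{-\theta}(1+nr)\le e^\kappa$, and define $\epsilon'$ by $|K|(2\epsilon'/\epsilon)^2=\theta$.

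The set $Y$ is covered by $N_{\epsilon'}(Y,\dist_K)$ closed $\dist_K$-balls of radius $\epsilon'$. If $x$ is in the ball centered at $y$, then at most $\theta d$ indices $i$ satisfy $\max_{k\in K}|k(x_i)-k(y_i)|>\epsilon/2$. Record these indices and the cells of the corresponding $x_i$. Tuples with the same record are within $\epsilon$ for $\dist_K^\infty$, and the number of records is at most
$\sum_{m\le\theta d}\binom dmn^m\le r^{-\theta d}(1+nr)^d\le e^{\kappa d}$.
\end{proof}

The next lemma reduces every comparison of entropies to a statement about models.

\begin{lem}\label{lem:compare}
Let $T,T'$ be sets of tests and $\cK,\cL$ sets of observables.
\begin{enumerate}
\item[(a)] Suppose that for all $T_0'\subset_fT'$, $K\subset_f\cK$ and $\eta>0$ there is a map $\tau:X\to X$ such that every model of $T$ eventually satisfies
\begin{equation}\label{eq:shadow}
\tau x\in\Mod(\sigma,T_0',\eta),\qquad\dist_K(\tau x,x)<\eta.
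\end{equation}
Then $h(T,\cK)\le h(T',\cK)$. In particular, taking $\tau$ to be the identity, sets of tests with the same models give the same entropy.
\item[(b)] Suppose that whenever $(\sigma,x)$ and $(\sigma,y)$ are models of $T$ with $kx\approx ky$ for all $k\in\cK$, the same holds for all $k\in\cL$. Then $h(T,\cL)\le h(T,\cK)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix $K,\epsilon,T_0'$ and $\eta\le\epsilon/3$, and take $\tau$. There are a typical set $\Omega$, a set $T_0\subset_fT$ and $\delta>0$ such that \eqref{eq:shadow} holds for all $\sigma\in\Omega$ and $x\in\Mod(\sigma,T_0,\delta)$. Otherwise counterexamples, indexed by the directed set of triples $(\Omega,T_0,\delta)$, would form a model of $T$ that never satisfies \eqref{eq:shadow}. So for $\sigma\in\Omega$,
$$N_\epsilon(\Mod(\sigma,T_0,\delta),\dist_K)\le N_{\epsilon/3}(\Mod(\sigma,T_0',\eta),\dist_K).$$
Apply $\gr$, then take the infimum over $T_0',\eta$ and the supremum over $K,\epsilon$.

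(b) Fix $L\subset_f\cL$ and $\epsilon>0$. By the same reasoning there are $\Omega,T_0,\delta$ and $K\subset_f\cK$ such that $\dist_K(x,y)\le\delta$ implies $\dist_L(x,y)\le\epsilon$, for $\sigma\in\Omega$ and $x,y\in\Mod(\sigma,T_0,\delta)$. Hence $N_\epsilon(Y,\dist_L)\le N_\delta(Y,\dist_K)$ for every subset $Y$ of $\Mod(\sigma,T_0,\delta)$, and in particular for those defined by more tests and a smaller tolerance.
\end{proof}

We come to the central step. A set of observables is {\em $S$-invariant} if it contains $kf$ whenever it contains $k$ and $f\in S$. Let $\langle\cK\rangle_\Gamma$ denote the smallest $\Gamma$-invariant algebra of observables that contains $\cK$. Algebras of observables are not required to have a unit.

\begin{prop}\label{prop:closure}
Let $\Gamma\subset S\subset\Sall$ satisfy $\Gamma S\subset S$. Let $\cK\subset\cL$ be sets of observables, $\cA=\langle\cK\rangle_\Gamma$, and $M$ a set of tests. Assume one of the following:
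\begin{enumerate}
\item[(i)] every member of $\cL$ is a uniform limit of members of $\cA$;
\item[(ii)] $\pi$ is pmp, $\cL$ is an $S$-invariant algebra of Borel observables, $M=M_\mu(\cL)$, and $\cA$ is dense in $L^2(\mu)$.
\end{enumerate}
Then, with $T=E(\cL,S)\cup M$,
$$h(E(\cK,S)\cup M,\cK)=h(T,\cK)=h(T,\cL).$$
\end{prop}

\begin{proof}
Given $k\in\cL$ and $\eta>0$, there is $k'\in\cA$ such that in every model of $M$, for all $f\in S$,
\begin{equation}\label{eq:approx}
\limsup\|(k-k')x\|\le\eta,\qquad\limsup\|(k-k')fx\|\le\eta.
\end{equation}
This is clear in case (i). In case (ii) we have $\cA\subset\cL$, and $\|\ell x\|\to\|\ell\|_\mu$ for each $\ell\in\cL$ because $\ell^2\in\cL$. So by \eqref{eq:contract} any $k'$ with $\|k-k'\|_\mu\le\eta$ will do.

Let $(\sigma,x)$ be a model of $E(\cK,S)\cup M$. The observables $k$ such that $kfx\approx kx\sigma_f$ for all $f\in S$ form an algebra. It is $\Gamma$-invariant, since for such $k$ and $\gamma\in\Gamma$,
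$$(k\gamma)fx\approx kx\sigma_{\gamma f}\approx kx\sigma_\gamma\sigma_f\approx(k\gamma)x\sigma_f.$$
Therefore it contains $\cA$, and by \eqref{eq:approx} and \eqref{eq:contract} it contains $\cL$. Thus $E(\cK,S)\cup M$ and $T$ have the same models, which gives the first equality.

Now let $(\sigma,x)$ and $(\sigma,y)$ be models of $T$ with $kx\approx ky$ for all $k\in\cK$. The $k\in\cA$ with $kx\approx ky$ form an algebra. It is $\Gamma$-invariant, since
$$(k\gamma)x\approx kx\sigma_\gamma\approx ky\sigma_\gamma\approx(k\gamma)y.$$
Therefore it is all of $\cA$, and by \eqref{eq:approx} we get $kx\approx ky$ for all $k\in\cL$. Lemma \ref{lem:compare}(b) gives $h(T,\cL)\le h(T,\cK)$. The reverse inequality holds because $\cK\subset\cL$.
\end{proof}

\section{Topological entropy}\label{sec:top}

By the {\em topological setting} we mean that $\sG$ and $\sH$ are topological groupoids, $\pi$ is continuous, $X$ and $\sH^0$ are compact and metrizable, and $\sH$ is Hausdorff.\footnote{The last condition is implicit in \cite{Bo14}, which uses $\sH^0\in\Stop$. That forces $\sH^0$ to be closed, and hence $\sH$ to be Hausdorff.}

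A {\em bisection} is an open set that both $\so$ and $\ra$ map homeomorphically onto open sets of units. A groupoid is {\em \'etale} if it is covered by bisections; its unit space is then a bisection. Let $\Gtop$ be the set of bisections with source and range $\sH^0$. Let $\Stop$ be the set of $f\in\Sall$ which are finite unions of pieces $f_l$, with pairwise disjoint sources and pairwise disjoint ranges, such that
\begin{itemize}
\item $\so(f_l)$ and $\ra(f_l)$ are Borel sets whose boundaries in $\sH^0$ are $\nu$-null;
\item some bisection $U_l$ has $\overline{f_l}\subset U_l$, $\overline{\so(f_l)}\subset\so(U_l)$ and $\overline{\ra(f_l)}\subset\ra(U_l)$.
\end{itemize}

Let $\rho$ be a continuous pseudo-metric on $X$. It is {\em dynamically generating} if any two distinct $u,v\in X$ satisfy $\rho(\gamma\cdot u,\gamma\cdot v)>0$ for some $\gamma\in\Gtop$. Extend $\rho$ to $X\cup\{*\}$ by placing $*$ at distance ${\rm diam}(X,\rho)$ from every point of $X$. On tuples put $\rho_2(x,y)=(d^{-1}\sum_i\rho(x_i,y_i)^2)^{1/2}$ and $\rho_\infty(x,y)=\max_i\rho(x_i,y_i)$.

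\begin{defn}
Let $T_\rho$ consist of the tests $\rho_2(fx,x\sigma_f)$ for $f\in\Stop$. For $q\in\{2,\infty\}$ and a set $M$ of tests put
$$H_q(\rho,M)=\sup_{\epsilon>0}\ \inf_{T_0\subset_fT_\rho\cup M,\ \delta>0}\gr N_\epsilon\big(\Mod(\cdot,T_0,\delta),\rho_q\big).$$
The {\em topological entropy} is $h_\P(\pi,\rho,q)=H_q(\rho,M_0)$, where $M_0$ consists of the tests $|d^{-1}\sum_ik(\pi(x_i))-\int k\,d\nu|$ for $k\in C(\sH^0)$.
\end{defn}

The sets $\Mod(\sigma,T_0,\delta)$ here are the sets of approximate partial orbits of \cite{Bo14}. Our continuous functions are real-valued. Allowing complex ones changes nothing, as one may test real and imaginary parts. The goal of this section is the following.

\begin{thm}\label{thm:top}
In the topological setting, suppose $\sG$ is \'etale. Then $h_\P(\pi,\rho,q)$ takes a single value $h_\P(\pi)$ for all dynamically generating continuous pseudo-metrics $\rho$ and both values of $q$.
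\end{thm}

\begin{lem}\label{lem:cont}
We have $\Gtop\subset\Stop$ and $\Gtop\Stop\subset\Stop$. If $\sG$ is \'etale then each $\gamma\in\Gtop$ acts continuously on $X$, and each $f\in\Stop$ acts continuously outside $\pi^{-1}(N)$ for some $\nu$-null set $N\subset\sH^0$. Here $*$ is regarded as isolated.
\end{lem}

\begin{proof}
Each $\gamma\in\Gtop$ is compact, hence closed, so it belongs to $\Stop$ as a single piece. Left multiplication by $\gamma$ is a homeomorphism of $\sH$ which preserves sources and moves ranges by a $\nu$-preserving homeomorphism of $\sH^0$. So it preserves the conditions defining $\Stop$.

Let $U\subset\sH$ be a bisection, let $g\in\pi^{-1}(U)$, and let $V\subset\sG$ be a bisection containing $g$. On the neighborhood $\so(V\cap\pi^{-1}(U))$ of $\so(g)$, the action of $U$ is $\ra\circ(\so|_V)^{-1}$. So $U$ acts continuously on its domain. Finally, if $f=\bigcup_lf_l\in\Stop$ and $N=\bigcup_l\partial\so(f_l)$, then near any point outside $\pi^{-1}(N)$ the action of $f$ is either that of some $U_l$ or constantly $*$.
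\end{proof}

\begin{lem}\label{lem:rho}
Suppose $\sG$ is \'etale, $\rho$ is dynamically generating and $X$ has more than one point. Let $\cK_\rho$ consist of the observables $k_z=\rho(z,*)-\rho(z,\cdot)$ for $z\in X$. Then $\langle\cK_\rho\rangle_{\Gtop}$ is uniformly dense in $C(X)$, and for all $q$ and $M$,
$$H_q(\rho,M)=h(E(\cK_\rho,\Stop)\cup M,\cK_\rho).$$
\end{lem}

\begin{proof}
The functions $k_z\gamma$ are continuous. They separate points, since $k_z\gamma(u)-k_z\gamma(v)=\rho(\gamma\cdot u,\gamma\cdot v)$ for $z=\gamma\cdot u$. Also $k_z(z)={\rm diam}(X,\rho)>0$. By the Stone--Weierstrass theorem, a subalgebra of $C(X)$ that separates points and has no common zero is dense.

Let $K=\{k_z:z\in Z\}$, where $Z$ is any finite $\eta$-dense subset of $(X,\rho)$. By the triangle inequality,
$$\max_{k\in K}|k(u)-k(v)|\le\rho(u,v)\le2\eta+\max_{k\in K}|k(u)-k(v)|\qquad(u,v\in X\cup\{*\}).$$
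Thus $\dist_K\le\rho_2\le\rho_\infty\le2\eta+\dist_K^\infty$, and Lemma \ref{lem:sup} gives $H_q(\rho,M)=h(T_\rho\cup M,\cK_\rho)$. The same inequalities show that $T_\rho$ and $E(\cK_\rho,\Stop)$ have the same models.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
If $X$ is one point then $\rho=0$ and there is nothing to prove. Otherwise, the two lemmas and Proposition \ref{prop:closure}(i) give, for every $M$,
\begin{equation}\label{eq:top}
H_q(\rho,M)=h\big(E(C(X),\Stop)\cup M,\,C(X)\big).
\end{equation}
The right side involves neither $\rho$ nor $q$.
\end{proof}

\section{Measure entropy via partitions}\label{sec:part}

In this section $\pi:(\sG,\mu)\to(\sH,\nu)$ is pmp and no topology is assumed. We write $B(X)$ for the algebra of all Borel observables.

\begin{defn}
Let $\cP$ be a finite Borel partition of $X$ and let $\sH^0\in F\subset_f\Sall$. Let $\cP^F$ be the partition generated by the sets $f\cdot P$ with $f\in F$, $P\in\cP$. Define $\Hom(\sigma,\cP,F,\delta)$ to be the set of Boolean homomorphisms $\phi$, from the algebra generated by $\cP^F$ to the subsets of $I_d$, for which both
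\begin{equation}\label{eq:hom}
\max_{f\in F}\sum_{P\in\cP}\frac{|\sigma_f(\phi(P))\vartriangle\phi(f\cdot P)|}d\qquad\text{and}\qquad\sum_{C\in\cP^F}\Big|\frac{|\phi(C)|}d-\mu(C)\Big|
\end{equation}
are less than $\delta$. For $\cQ\le\cP$ let $|\Hom(\sigma,\cP,F,\delta)|_\cQ$ be the number of their restrictions to $\cQ$. For an algebra $\cF$ of Borel sets put
$$h_{\P,\mu}(\pi,\cF)=\sup_{\cQ\subset\cF}\ \inf_{\cQ\le\cP\subset\cF}\ \inf_{F,\delta}\ \gr|\Hom(\cdot,\cP,F,\delta)|_\cQ,$$
where $\cQ$ and $\cP$ are finite partitions. The {\em measure entropy} $h_{\P,\mu}(\pi)$ is the value when $\cF$ is the Borel sigma-algebra. We call $\cF$ {\em $\pi$-generating} if the sets $f\cdot A$, for $f\in\Sall$ and $A\in\cF$, generate the Borel sigma-algebra modulo null sets.
\end{defn}

\begin{thm}\label{thm:part}
For every $\pi$-generating algebra $\cF$,
\begin{equation}\label{eq:part}
h_{\P,\mu}(\pi,\cF)=h\big(E(B(X),\Sall)\cup M_\mu(B(X)),\,B(X)\big).
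\end{equation}
In particular, $h_{\P,\mu}(\pi,\cF)=h_{\P,\mu}(\pi)$.
\end{thm}

This theorem and Theorem \ref{thm:equal} are both applications of the next proposition.

\begin{prop}\label{prop:round}
Let $\Gamma\subset S\subset\Sall$ satisfy $\Gamma S\subset S$. Let $\cR\subset B(X)$ be an $S$-invariant algebra containing $1_X$, such that the sets $A$ with $1_A\in\cR$ are dense in the measure algebra of $\mu$. If $\cK\subset\cR$ and $\langle\cK\rangle_\Gamma$ is dense in $L^2(\mu)$, then
$$h\big(E(\cK,S)\cup M_\mu(\cR),\,\cK\big)=h\big(E(B(X),S)\cup M_\mu(B(X)),\,B(X)\big).$$
\end{prop}

\begin{proof}
Put $T=E(\cR,S)\cup M_\mu(\cR)$ and $T'=E(B(X),S)\cup M_\mu(B(X))$. By Proposition \ref{prop:closure}(ii), applied with $\cL=\cR$ and with $\cL=B(X)$, the two sides equal $h(T,\cK)$ and $h(T',\cK)$. Since $T\subset T'$, it remains to verify the hypothesis of Lemma \ref{lem:compare}(a).

Call $\tau:X\to X$ a {\em rounding} if it takes finitely many values, each on a set whose indicator is in $\cR$. Then $k\tau\in\cR$ for every observable $k$. Given finitely many $k\in B(X)$, some rounding makes all the norms $\|k\tau-k\|_\mu$ as small as we wish. Indeed, partition $X$ into nonempty Borel sets $B_1,\dots,B_n$ on which these functions vary little. By density there is a partition $A_1,\dots,A_n$ with $1_{A_l}\in\cR$ and $\sum_l\mu(A_l\vartriangle B_l)$ small. Let $\tau$ send $A_l$ to a point of $B_l$.

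Let $\tau$ be a rounding and $(\sigma,x)$ a model of $T$. For $k\in B(X)$ and $f\in S$, the functions $k\tau$, $k\tau f$ and $kf\tau$ are in $\cR$, and $k\tau x\sigma_f\approx k\tau fx$. Therefore
\begin{align*}
\Big|\frac1d\sum_ik(\tau x_i)-\int k\,d\mu\Big|&\to\Big|\int(k\tau-k)\,d\mu\Big|\le\|k\tau-k\|_\mu,\\
\|kf\tau x-k\tau x\sigma_f\|&\to\|kf\tau-k\tau f\|_\mu\le\|(kf)\tau-kf\|_\mu+\|k\tau-k\|_\mu.
\end{align*}
If $k\in\cK$ then also $\|k\tau x-kx\|\to\|k\tau-k\|_\mu$. These bounds do not depend on the model, and a suitable rounding makes any finite number of them less than $\eta$.
\end{proof}

To match \eqref{eq:hom} with our tests we need one remark on inverses.

\begin{lem}\label{lem:inverse}
In any model, $\sigma_{f^{-1}}\approx\sigma_f^{-1}$ for $f\in\Sall$, and $\sigma_R\approx\sigma_R^{-1}\sigma_R$ for Borel $R\subset\sH^0$.
\end{lem}

\begin{proof}
Let $a=\sigma_f$ and $b=\sigma_{f^{-1}}$. Then $aba\approx a$. As $a$ is injective, $ba(i)=i$ for all but $o(d)$ points $i$ of its domain, so $|a^{-1}\setminus b|=o(d)$. By symmetry $|b\setminus a^{-1}|=|b^{-1}\setminus a|=o(d)$. The second statement follows because $R=R^{-1}R$.
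\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:part}]
Let $\cK=\{1_A:A\in\cF\}$ and $\cR=\langle\cK\rangle_{\Sall}$. Since $1_Af^{-1}=1_{f\cdot A}$, the algebra $\cR$ is spanned by the indicators of atoms of the partitions $\cP^F$ with $\cP\subset\cF$. As $\cF$ is $\pi$-generating, Proposition \ref{prop:round} applies with $\Gamma=S=\Sall$. So it is enough to see that
$$h_{\P,\mu}(\pi,\cF)=h(E(\cK,\Sall)\cup M_\mu(\cR),\cK).$$

Each tuple $x$ defines a homomorphism $\phi(C)=\{i:x_i\in C\}$. Every homomorphism arises this way: choose $x_i$ in the atom $C\in\cP^F$ for which $i\in\phi(C)$. Let $t_{\cP,F}(\sigma,x)$ be the larger of the two quantities \eqref{eq:hom}, and let $T$ be the set of these tests for $\cP\subset\cF$. If $K\subset_f\cK$ generates the partition $\cQ\le\cP$ and $\epsilon<1$, then
$$|\Hom(\sigma,\cP,F,\delta)|_\cQ=N_\epsilon\big(\Mod(\sigma,\{t_{\cP,F}\},\delta),\dist_K^\infty\big).$$
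The test $t_{\cP,F}$ increases when $\cP$ is refined or $F$ is enlarged. Hence $h_{\P,\mu}(\pi,\cF)=h(T,\cK)$ by Lemma \ref{lem:sup}.

The summands on the left of \eqref{eq:hom} are $\|1_Px\sigma_f^{-1}-1_Pf^{-1}x\|^2$, and those on the right are the tests in $M_\mu(\cR)$ for the functions $1_C$. So by Lemma \ref{lem:inverse}, $T$ has the same models as $E(\cK,\Sall)\cup M_\mu(\cR)$. Apply Lemma \ref{lem:compare}(a).
\end{proof}

\section{Passing from $\Stop$ to $\Sall$}\label{sec:local}

In this section we work in the topological setting, with $\sH$ \'etale and $\nu$ a regular measure on $\sH$. The next proposition takes the place of \cite[\S8]{Bo14}. Equivariance can be checked piece by piece, so there is no need to assemble an approximation to $f\in\Sall$ inside $\Stop$.

\begin{prop}\label{prop:local}
If $\pi$ is pmp and $\P$ is asymptotically continuous, then every model of $E(B(X),\Stop)\cup M_\mu(B(X))$ is a model of $E(B(X),\Sall)$.
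\end{prop}

Consider a Borel probability measure on a compact metric space. The closed $r$-neighborhoods of a closed set have pairwise disjoint boundaries, so all but countably many of these boundaries are null. Hence points have arbitrarily small closed neighborhoods with null boundary, and the sets with null boundary are dense in the measure algebra.

\begin{lem}\label{lem:cover}
For $f\in\Sall$ and $\eta>0$ there are $g_1,\dots,g_n\in\Stop$ with $\nu(f\setminus\bigcup_lg_l)<\eta$.
\end{lem}

\begin{proof}
By regularity, $f$ contains a compact set of measure greater than $\nu(f)-\eta$. So it suffices to give each $a\in\sH$ a neighborhood belonging to $\Stop$. Take a bisection $U\ni a$ and a closed neighborhood $D\subset\so(U)$ of $\so(a)$ with null boundary. Then $g=U\cap\so^{-1}(D)$ is a compact neighborhood of $a$. The boundary of $\ra(g)$ is the image of $\partial D$ under $U$, and is therefore null. So $g\in\Stop$.
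\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $(\sigma,x)$ be such a model. For Borel $R\subset\sH^0$, let $\iota_R\in\lb d\rb$ be the identity on $\{i:\pi(x_i)\in R\}$. Then $x\iota_R=Rx$ and $|\iota_R|/d\to\nu(R)$.

We claim that $\sigma_R\approx\iota_R$. If $R$ has null boundary then $R\in\Stop$, as a single piece in the bisection $\sH^0$. So $1_XRx\approx1_Xx\sigma_R$. This says that $\iota_R\approx\sigma_R^{-1}\sigma_R$, and the claim follows from Lemma \ref{lem:inverse}. For general $R$, comparison with a set $R'$ with null boundary and asymptotic continuity give $\limsup|\sigma_R\vartriangle\iota_R|/d\le2\nu(R\vartriangle R')$. The right side can be made arbitrarily small.

Fix $k\in B(X)$ and write $w_f=kfx-kx\sigma_f$. By the claim, $w_f\iota_R\approx w_{fR}$ for all $f\in\Sall$. So if $fR=gR$ with $g\in\Stop$, then
$$w_f\iota_R\approx w_{gR}\approx w_g\iota_R\approx0.$$
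Apply this with $g=\emptyset$, $R=\sH^0\setminus\so(f)$, and with $g=g_l$, $R=\so(f\cap g_l)$, where the $g_l$ come from Lemma \ref{lem:cover}. These finitely many sets $R$ cover $\sH^0$ up to measure $\eta$. Thus $\limsup\|w_f\|^2\le4\eta\sup|k|^2$, and $\eta$ is arbitrary.
\end{proof}

\section{Measure entropy via pseudo-metrics}\label{sec:pseudo}

\begin{defn}
In the topological setting, with $\pi$ pmp, put $h_{\P,\mu}(\pi,\rho,q)=H_q(\rho,M_\mu(C(X)))$.
\end{defn}

\begin{thm}\label{thm:equal}
Suppose $\sG$ and $\sH$ are \'etale, $\nu$ is regular and $\P$ is asymptotically continuous. Then $h_{\P,\mu}(\pi,\rho,q)=h_{\P,\mu}(\pi)$ for every dynamically generating continuous pseudo-metric $\rho$ and $q\in\{2,\infty\}$.
\end{thm}

We use the portmanteau theorem in the following form \cite[Theorem 2.7]{Bi99}. If probability measures on $X$ converge weak* to $\mu$, then their integrals of any bounded Borel $\mu$-a.e.\ continuous function converge to its $\mu$-integral. This applies to nets because the weak* topology is metrizable.

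\begin{proof}
Suppose $X$ has more than one point. Let $\cR$ be the algebra of $\mu$-a.e.\ continuous members of $B(X)$. It contains $\cK_\rho$ and the indicators of all Borel sets with null boundary. It is $\Stop$-invariant, because each $f\in\Stop$ preserves $\mu$ and is a.e.\ continuous by Lemma \ref{lem:cont}. By the portmanteau theorem, $M_\mu(C(X))$ and $M_\mu(\cR)$ have the same models. Finally, $\langle\cK_\rho\rangle_{\Gtop}$ is dense in $C(X)$ and hence in $L^2(\mu)$. Using Lemma \ref{lem:compare}(a) to exchange sets of tests with the same models, we obtain
\begin{align*}
h_{\P,\mu}(\pi,\rho,q)&=h\big(E(\cK_\rho,\Stop)\cup M_\mu(\cR),\,\cK_\rho\big)&&\text{(Lemma \ref{lem:rho})}\\
&=h\big(E(B(X),\Stop)\cup M_\mu(B(X)),\,B(X)\big)&&\text{(Proposition \ref{prop:round})}\\
&=h\big(E(B(X),\Sall)\cup M_\mu(B(X)),\,B(X)\big)&&\text{(Proposition \ref{prop:local})}\\
&=h_{\P,\mu}(\pi)&&\text{(Theorem \ref{thm:part}).}
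\end{align*}

If $X$ is one point then all the tests defining $h_{\P,\mu}(\pi,\rho,q)$ vanish, so this entropy is $0$. Moreover $\sH$ is a group and there is just one homomorphism $\phi$. It lies in $\Hom(\sigma,\cP,F,\delta)$ provided $|\sigma_\emptyset|<\delta d$ and $|\sigma_f|>(1-\delta)d$ for all nonempty $f\in F$. These conditions hold with $\P_j$-probability tending to $1$. Indeed, $\sigma_\emptyset$ is close to a partial identity (Lemma \ref{lem:inverse}) and fixes few points, while $\sigma_f\sigma_{f^{-1}}$ is close to $\sigma_{\sH^0}$, which fixes most points. So $h_{\P,\mu}(\pi)=0$ too.
\end{proof}

\section{The variational principle}\label{sec:var}

The proof of the main results is complete. We end with their first application, \cite[Theorem 10.1]{Bo14}. The proof is the usual compactness argument (compare \cite{KL11,KL16}).

\begin{thm}
In the topological setting, let $\sG$ and $\sH$ be \'etale discrete measurable groupoids, $\nu$ regular, $\P$ asymptotically continuous and $\beta\ne-$. Then $h_\P(\pi)=\sup_\mu h_{\P,\mu}(\pi)$, where $\mu$ ranges over the measures for which $\pi$ is pmp.
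\end{thm}

\begin{proof}
If $X$ is one point then both sides are $0$. Otherwise put $T=E(C(X),\Stop)\cup M_0$ and $T_\lambda=T\cup M_\lambda(C(X))$. By \eqref{eq:top} and Theorem \ref{thm:equal}, applied to a compatible metric, $h_\P(\pi)=h(T,C(X))$ and $h_{\P,\mu}(\pi)=h(T_\mu,C(X))$. So $h_\P(\pi)\ge h_{\P,\mu}(\pi)$. Conversely, let $c<h_\P(\pi)$ be real, and fix $K,\epsilon$ such that the infimum in \eqref{eq:h} for $T$ exceeds $c$. The following two claims finish the proof.

\noindent{\bf Claim 1}. For some probability measure $\mu$ on $X$, the infimum for $T_\mu$ is at least $c$.

If not, each $\lambda$ has a weak* neighborhood $O$, a set $T_0\subset_fT$ and $\delta>0$ such that the tuples in $\Mod(\cdot,T_0,\delta)$ with empirical measure in $O$ satisfy $\gr N_\epsilon<c$. Finitely many such $O$ cover the space of probability measures. Now $N_\epsilon$ is subadditive under unions, and $\gr$ of a finite sum is the maximum over the terms, since $d_j\to\infty$ and $\beta\ne-$. So the infimum for $T$ is less than $c$, a contradiction.

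\noindent{\bf Claim 2}. With this $\mu$, the extension $\pi$ is pmp.

Since $c>-\infty$, for all $T_0\subset_fT_\mu$ and $\delta>0$ every typical set contains a $\sigma$ with $\Mod(\sigma,T_0,\delta)\ne\emptyset$. So $T_\mu$ has a model $(\sigma,x)$, which forces $\pi_*\mu=\nu$. For $f\in\Stop$ and $k\in C(X)$, Lemma \ref{lem:cont} and the portmanteau theorem give
$$\|kf\|_\mu=\lim\|kfx\|=\lim\|kx\sigma_f\|\le\lim\|kx\|=\|k\|_\mu.$$
Thus $\mu(A)\le\mu(f\cdot A)$ for Borel $A$ in the domain of $f$. The same holds for $f^{-1}\in\Stop$, so $f$ preserves $\mu$; that is, $\mu_\so=\mu_\ra$ on $\pi^{-1}(f)$.

By the Lusin--Novikov theorem \cite[Theorem 18.10]{Ke95}, the domain of a countable-to-one Borel map between standard Borel spaces is a countable union of Borel sets on which the map is injective. So $\sH$ is a countable union of members of $\Sall$. By Lemma \ref{lem:cover}, countably many members of $\Stop$ cover $\sH$ outside a $\nu$-null set $N$. Class-bijectivity makes $\pi^{-1}(N)$ null for both $\mu_\so$ and $\mu_\ra$. Hence $\mu_\so=\mu_\ra$.
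\end{proof}

\end{document}
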